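\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\thesubsection}{\arabic{subsection}}

\begin{document}

\begin{center}
{\LARGE\bf Monomial traces and chains of minors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\small
\begin{quote}
{\it Abstract.}
Haiman conjectured that the monomial traces of the type $A$ Hecke algebra are non-negative on the Kazhdan--Lusztig basis. We study the shapes $(a,b^k)$ at $q=1$. For every such shape we prove non-negativity at each permutation with a decreasing subsequence of length $b+1$. When $b$ divides $2a$, and in particular for all shapes $(a,2^k)$, we prove it at every permutation.

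The proof presents the trace as a path attached to a cyclic chain of $b$ minors, and absorbs the path into the chain one edge at a time. The full conjecture is not settled here.
\end{quote}}

\subsection{Introduction}

When Jones obtained the HOMFLYPT polynomial from Ocneanu's trace on the Hecke algebra, he asked how that trace is related to the Kazhdan--Lusztig basis $C'_w$ \cite{Jon87}. Webster and Williamson \cite{WW} gave a geometric answer. The trace of $C'_w$ is the mixed Poincar\'e series of a conjugation-equivariant complex $\mathbf K_w$ on the group. In type $A$ this complex is a sum of shifted simple character sheaves, and the graded multiplicities are the character values $\chi_q^\mu(C'_w)$.

An older conjecture of Haiman predicts that these summands can be collected into larger and simpler pieces. For $\lambda\vdash n$, let $\phi^\lambda_q$ be the virtual character which corresponds to the monomial symmetric function $m_\lambda$. In the split Grothendieck group, $\phi_q^\lambda(C'_w)$ is the coefficient in $\mathbf K_w$ of the sheaf induced from the constant sheaf on the Levi subgroup of type $\lambda$. Haiman conjectured that its coefficients are non-negative and unimodal \cite[Conjecture 2.1]{Hai}. Since each of these induced sheaves has a product formula for its Poincar\'e series, this would express the Jones--Ocneanu trace of $C'_w$ as a positive sum of such products.

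The conjecture contains the Stanley--Stembridge conjecture, proved by Hikita \cite{Hik}, and its graded refinement, whose positivity part is proved in \cite{OAI}. These results concern smooth Schubert varieties. For arbitrary $w$, the conjecture holds at $q=1$ for shapes with at most two columns, by work of Clearman, Shelton and Skandera and of Rhoades and Skandera (see \cite[\S1]{McN1}). McNulty proved it for hooks, first at $q=1$ \cite{McN1} and then in full \cite{McN2}, and verified it by computer for $n\le 10$ \cite{McN3}.

Here we consider a row placed on top of a rectangle. From now on $q=1$, so that $C'_w=\sum_{y\le w}P_{y,w}(1)\,y\in\Z[S_n]$ and $\phi^\lambda$ is a virtual character of $S_n$. Our result is the following (see Theorems \ref{thick} and \ref{half}).

\begin{theorem*}
Let $a\ge b\ge1$, $k\ge0$, $n=a+kb$ and $w\in S_n$. Then $\phi^{(a,b^k)}(C'_w)\ge0$ if either of the following holds:
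\begin{itemize}
\item $w$ has a decreasing subsequence of length $b+1$;
\item $b$ divides $2a$.
\end{itemize}
In particular, Haiman's conjecture at $q=1$ holds for all shapes $(a,2^k)$.
\end{theorem*}

A permutation which fails the first condition is a union of $b$ increasing subsequences, so at most $b^{2n}$ of the $n!$ permutations fail it. The theorem nevertheless falls well short of the conjecture. It does not treat general shapes, the individual powers of $q$, or unimodality.

Two ideas in the proof come from earlier work. Stembridge \cite{Ste} treated rectangular shapes on totally non-negative matrices, and the cyclic products of minors used below go back to that case. The weights of Section \ref{sec:chains} and the cancellation in Lemma \ref{laplace} are those of McNulty \cite{McN1}; for $b=1$, Section \ref{sec:absorb} is a rearrangement of his induction. We add two things. The cancellation can be carried around a chain of any length $b$, at the cost of a remainder which does not arise for hooks. When $b\mid 2a$, this remainder is positive by a second cancellation, which takes place in the annulus.

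\subsection{Immanants and positivity}\label{sec:imm}

Let $x=(x_{ij})$ be an $n\times n$ matrix of indeterminates. For $I,J\subset[n]$ of equal size, let $x[I,J]$ be the submatrix with rows $I$ and columns $J$, both in increasing order, and let $\Delta(I,J)$ be its determinant. For $i\in I$ put
\[
\pos(i,I)=\#\{y\in I: y<i\}.
\]

A function $f\colon S_n\to\Q$ defines a polynomial $d_f=\sum_\sigma f(\sigma)x_{1,\sigma(1)}\cdots x_{n,\sigma(n)}$. The {\bf Kazhdan--Lusztig immanants} $\Imm_w$ of Rhoades and Skandera \cite{RS06} are the basis of the space of such polynomials for which
\begin{equation}\label{dual}
d_f=\sum_{w\in S_n}f(C'_w)\Imm_w .
\end{equation}
One has $\Imm_e=\det$.

\begin{defi}
A polynomial is {\bf positive} on $x[I,J]$ if it is a non-negative linear combination of the Kazhdan--Lusztig immanants of $x[I,J]$. If no submatrix is named, we mean $x$ itself.
\end{defi}

Thus Haiman's conjecture at $q=1$ says that $d_{\phi^\lambda}$ is positive. We need three known facts. The first follows from Braden's theorem on hyperbolic localization, by the method of Billey and Braden \cite{BB}; a graded form is due to Grojnowski and Haiman \cite{GH}.

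\begin{prop}[{\cite[Theorem 1.2]{McN1}}]\label{product}
If $F$ is positive on $x[I,J]$ and $F'$ is positive on the complementary submatrix, then $FF'$ is positive.
\end{prop}

By induction, the same holds for any number of factors whose row sets partition $[n]$ and whose column sets partition $[n]$.

For the second, let $R,C\subset[n]$ have equal size. A {\bf diagram} from $R$ to $C$ is a non-crossing perfect matching, drawn in a rectangle, of the points of $R$ on the left side and the points of $C$ on the right side, each listed in increasing order. An edge with both ends on the left is a cup, and one with both ends on the right is a cap. Each diagram $\tau$ has a Temperley--Lieb immanant $\Imm_\tau$. It is a Kazhdan--Lusztig immanant of $x[R,C]$ \cite[Proposition 3.2]{RS06}, and for the identity diagram it is $\Delta(R,C)$.

Let $I\subset R$ and $J\subset C$. Call the left points in $I$ and the right points outside $J$ {\bf tails}, and the other points {\bf heads}. We say that $\tau$ is {\bf compatible} with $(I,J)$ if every edge joins a tail to a head. This forces $|I|=|J|$. The pairs compatible with a given $\tau$ correspond bijectively to the orientations of its edges.

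\begin{prop}[{\cite[Proposition 4.3]{RS05}}]\label{TL}
If $|I|=|J|$, then
\[
\Delta(I,J)\,\Delta(R\setminus I,C\setminus J)=\sum_\tau\Imm_\tau,
\]
where $\tau$ runs over the diagrams compatible with $(I,J)$.
\end{prop}

The third is a standard property of the cell filtration; see \cite[Proposition 4.1]{Hai} and \cite[Lemma 2.3]{McN2}.

\begin{prop}\label{cells}
If $w$ has a decreasing subsequence of length $b+1$, then $C'_w$ acts by zero on each irreducible representation of $S_n$ whose Young diagram has at most $b$ columns.
\end{prop}

We record a consequence of each of the last two propositions.

\begin{lem}\label{vanish}
Let $R_1,\dots,R_b$ and $C_1,\dots,C_b$ be ordered partitions of $[n]$ with $|R_i|=|C_i|$. If $w$ has a decreasing subsequence of length $b+1$, then the coefficient of $\Imm_w$ in $\prod_i\Delta(R_i,C_i)$ is zero.
\end{lem}

\begin{proof}
The product is $\pm d_f$, where $f(\sigma)=\sgn(\sigma)$ if $\sigma(R_i)=C_i$ for all $i$, and $f(\sigma)=0$ otherwise. This $f$ is a matrix coefficient of the sign twist of a permutation module on ordered set partitions with $b$ blocks. By Young's rule, all constituents of that module have at most $b$ columns. Hence $f(C'_w)=0$ by Proposition \ref{cells}, and we conclude by \eqref{dual}.
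\end{proof}

\begin{lem}\label{laplace}
Let $K,L\subset[n]$ have equal size and let $v\in L$. Suppose that $\theta\colon\Z\to\Z$ satisfies $\theta(p)+\theta(p+1)\ge0$ for all $p$. Then
\[
\sum_{c\in K}\theta\big(\pos(c,K)\big)\,x_{cv}\,\Delta(K\setminus c,L\setminus v)\;-\;\theta\big(\pos(v,L)\big)\,\Delta(K,L)
\]
is positive on $x[K,L]$.
\end{lem}

\begin{proof}
Apply Proposition \ref{TL} with $(I,J)=(\{c\},\{v\})$. In a compatible diagram every cup contains $c$ and every cap contains $v$. The compatible diagrams are therefore:
\begin{itemize}
\item the identity, when $\pos(c,K)=\pos(v,L)$;
\item those with a single cup, joining $c$ to a neighbour in $K$, and a single cap, joining $v$ to a neighbour in $L$.
\end{itemize}
In the sum over $c$, the identity receives the coefficient $\theta(\pos(v,L))$, which is then subtracted. A diagram of the second kind, with its cup in positions $p$ and $p+1$, receives the coefficient $\theta(p)+\theta(p+1)$.
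\end{proof}

\subsection{Chains of minors}\label{sec:chains}

Fix $a\ge b\ge1$ and $k\ge0$, and put $n=a+kb$. The subscripts of the sets $I_i$ and $J_i$ below are read modulo $b$.

\begin{defi}
Let $1\le m\le a$. A {\bf chain} $\Gamma$ of {\bf level} $m$ consists of:
\begin{itemize}
\item disjoint subsets $I_0,\dots,I_{b-1}$ of $[n]$ with
\[
|I_i|=k+\#\{l: 0\le l<m,\ l\equiv i \bmod b\};
\]
\item a base point $j\in I_0$;
\item an ordering $\gamma_m,\dots,\gamma_{a-1}$ of the remaining $a-m$ elements of $[n]$.
\end{itemize}
We put $\gamma_a=j$. The set $J_i$ is obtained from $I_i$ by first deleting $j$ if $i\equiv0$, and then adjoining $\gamma_m$ if $i\equiv m$. The {\bf term} and the {\bf displacement} of $\Gamma$ are
\[
M(\Gamma)=\prod_{i=0}^{b-1}\Delta(I_i,J_{i+1})\prod_{l=m}^{a-1}x_{\gamma_l,\gamma_{l+1}},
\qquad
d(\Gamma)=\pos(\gamma_m,J_m)-\pos(j,I_0).
\]
\end{defi}

Note that $|J_{i+1}|=|I_i|$. The row sets of the factors of $M(\Gamma)$ partition $[n]$, and so do the column sets. One may picture $k$ loops of length $b$ running through the minors. A further loop of length $a$ starts at $j$, accompanies them for $m$ steps, and returns to $j$ along the path $\gamma$.

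For $r\ge0$ define $\omega_r\colon\Z\to\Z$ by
\[
\omega_r(d)=\begin{cases}(-1)^{|d|-r}&\text{if }|d|\ge r,\\0&\text{if }|d|<r.\end{cases}
\]
These functions satisfy
\begin{equation}\label{omega}
\omega_r(0)\ge0,\qquad \omega_r(d)+\omega_r(d+1)\ge0\quad\text{for all }d.
\end{equation}
Put $r(m)=\lfloor (m-1)/b\rfloor$ and
\[
G_m=\sum_{\Gamma\text{ of level }m}\omega_{r(m)}\big(d(\Gamma)\big)\,M(\Gamma).
\]

\begin{prop}\label{start}
We have $G_1=\kappa\, d_{\phi^{(a,b^k)}}$, where $\kappa=1$ if $a>b$ and $\kappa=k+1$ if $a=b$.
\end{prop}

\begin{proof}
The multilinear part of a polynomial in the $x_{ij}$ is the sum of its terms which are multiples of a monomial $x_{1,\sigma(1)}\cdots x_{n,\sigma(n)}$ with $\sigma\in S_n$. Let $g$ be a symmetric function of degree $n$, evaluated at the eigenvalues of $x$. Its multilinear part is $d_f$, where $f$ is the class function with Frobenius characteristic $g$. It suffices to check this for the power sum $p_\mu=\prod_i\tr(x^{\mu_i})$. There each permutation of cycle type $\mu$ occurs as many times as the order of its centralizer, and no other permutation occurs.

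Let $x$ act on $E=\mathbb C^n$ by $e_i\mapsto\sum_jx_{ij}e_j$, so that it acts on exterior powers by $e_I\mapsto\sum_J\Delta(I,J)e_J$. Consider the composite
\[
\Lambda^{k+1}E\xrightarrow{\ x\ }\Lambda^{k+1}E\xrightarrow{\ \delta\ }E\otimes\Lambda^kE
\xrightarrow{\ x^{a-1}\otimes x^{b-1}\ }E\otimes\Lambda^kE\xrightarrow{\ \wedge\ }\Lambda^{k+1}E,
\]
where $\delta(e_J)=\sum_{c\in J}(-1)^{\pos(c,J)}e_c\otimes e_{J\setminus c}$. The maps $\delta$ and $\wedge$ are $\mathrm{GL}(E)$-equivariant, so the trace of the composite is a conjugation-invariant polynomial in $x$. At $x=\mathrm{diag}(\xi_1,\dots,\xi_n)$ it equals
\[
\sum_{|K|=k+1}\ \sum_{i\in K}\xi_i^a\prod_{l\in K\setminus i}\xi_l^b=\kappa\,m_{(a,b^k)}(\xi).
\]
Its multilinear part is therefore $\kappa\,d_{\phi^{(a,b^k)}}$.

Now expand the same trace in the standard bases, one factor of $x$ at a time. The first arrow sends $e_{I_0}$ to multiples of vectors $e_{J_1}$, and $\delta$ extracts an element $\gamma_1$ with sign $(-1)^{\pos(\gamma_1,J_1)}$. This element follows a path of $a-1$ edges to some $j\in I_0$. The other $k$ elements pass through $b-1$ further minors and arrive at $I_0\setminus j$. The wedge product contributes the sign $(-1)^{\pos(j,I_0)}$. A summand in which two factors share a row has no multilinear part. The other summands are exactly the polynomials $(-1)^{d(\Gamma)}M(\Gamma)$ for chains $\Gamma$ of level $1$, and their sum is $G_1$.
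\end{proof}

\subsection{Absorbing the path}\label{sec:absorb}

We raise the level by merging the first edge of the path with the minor beside it. Each time the path completes a circuit of the chain, the interval on which the weight vanishes becomes wider.

\begin{prop}\label{step}
For $1\le m<a$, the polynomial $G_m-G_{m+1}$ is positive.
\end{prop}

\begin{proof}
Fix a chain $\Gamma'$ of level $m+1$, with sets $I'_i$ and $J'_i$, base point $j$ and path $\gamma_{m+1},\dots,\gamma_a$. Put
\[
K=I'_m,\qquad L=J'_{m+1},\qquad v=\gamma_{m+1}\in L,\qquad h=\pos(j,I'_0).
\]
Then $d(\Gamma')=\pos(v,L)-h$. Write $M(\Gamma')=\Delta(K,L)\,N$, where $N$ is the product of the other factors.

For $c\in K$ with $c\ne j$, let $\Gamma_c$ be the chain of level $m$ obtained by removing $c$ from $K$ and putting $\gamma_m=c$. Every chain of level $m$ arises in this way from exactly one pair $(\Gamma',c)$. The sets $J_i$ of $\Gamma_c$ agree with those of $\Gamma'$, except that $L$ is replaced by $L\setminus v$. This includes the case $b=1$, in which $J_0=K\setminus j=L\setminus v$. Hence
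\[
M(\Gamma_c)=x_{cv}\,\Delta(K\setminus c,L\setminus v)\,N.
\]

Put $\theta(p)=\omega_{r(m+1)}(p-h)$. We claim that the weight of $\Gamma_c$ in $G_m$ is $\theta(p)$, where $p=\pos(c,K)$.
\begin{itemize}
\item Suppose that $b\nmid m$. Then $j\notin K$, and $\Gamma_c$ has $J_m=K$ and $I_0=I'_0$. Thus $d(\Gamma_c)=p-h$. Since $r(m)=r(m+1)$, the claim follows.
\item Suppose that $b\mid m$. Then $K=I'_0$ contains $j$, and
\[
d(\Gamma_c)=\pos(c,K\setminus j)-\pos(j,K\setminus c).
\]
This is $p-h-1$ if $c>j$, and $p-h+1$ if $c<j$. In both cases $|d(\Gamma_c)|=|p-h|-1$. Since $r(m+1)=r(m)+1$, the claim follows again. Moreover $\theta(h)=0$, so we may add the omitted term $c=j$ to the sum.
\end{itemize}

The weight of $\Gamma'$ in $G_{m+1}$ is $\theta(\pos(v,L))$. So the total contribution of $\Gamma'$ and the $\Gamma_c$ to $G_m-G_{m+1}$ is $N$ times the polynomial of Lemma \ref{laplace}. That lemma applies by \eqref{omega}, and the product is positive by Proposition \ref{product}. Summing over $\Gamma'$ completes the proof.
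\end{proof}

Propositions \ref{start} and \ref{step} give
\begin{equation}\label{reduce}
\kappa\,d_{\phi^{(a,b^k)}}=G_a+(\text{a positive polynomial}).
\end{equation}

\begin{thm}\label{thick}
If $w$ has a decreasing subsequence of length $b+1$, then $\phi^{(a,b^k)}(C'_w)\ge0$.
\end{thm}

\begin{proof}
At level $a$ the path has no edges, so $G_a$ is a linear combination of products of $b$ complementary minors. By Lemma \ref{vanish}, its coefficient of $\Imm_w$ is zero. Now use \eqref{dual} and \eqref{reduce}.
\end{proof}

\subsection{Chains and annular diagrams}\label{sec:annular}

It remains to study $G_a$. The previous section never moved the base point, but here the sum over base points is essential. For example, for the shape $(3,2)$ the chains with $j=3$ contribute
\[
-\Delta(123,345)\,\Delta(45,12)-\Delta(345,123)\,\Delta(12,45)
\]
to $G_3$.

Let $\tau$ be a diagram from a set $V$ to itself. We write $i$ and $i'$ for the left and right copies of $i\in V$. A {\bf marking} of $\tau$ is a decomposition $V=S\sqcup T\sqcup\{j\}$ such that $\tau$ is compatible with $(S\cup j,\,T\cup j)$. Equivalently, it is an orientation of the edges of $\tau$ with the following properties:
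\begin{itemize}
\item for one element $j$, the point $j$ is a tail and $j'$ is a head;
\item for every other $i$, the points $i$ and $i'$ are both tails ($i\in S$) or both heads ($i\in T$).
\end{itemize}
If we close $\tau$ in the annulus by identifying $i$ with $i'$, then $S$ consists of the sources and $T$ of the sinks. The displacement of the marking is
\[
d=\#\{i\in T:i<j\}-\#\{i\in S:i<j\}.
\]

\begin{lem}\label{finger}
For every $r\ge0$ and every $\tau$, the sum $Z(\tau)$ of $\omega_r(d)$ over the markings of $\tau$ is non-negative.
\end{lem}

\begin{proof}
We induct on $|V|$. In the identity diagram, $i$ and $i'$ are the two ends of one edge. So this diagram has no markings unless $|V|=1$, and in that case $Z(\tau)=\omega_r(0)\ge0$.

Any other diagram has a cup joining consecutive elements $u<v$ of $V$. Delete this cup, and join $u'$ to $v'$ by a short arc. If $\{u',v'\}$ was a cap, this creates a circle, which we discard. The result is a diagram $\bar\tau$ on $V\setminus\{u,v\}$.

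Consider first the markings of $\tau$ with $j\notin\{u,v\}$. One of $u,v$ lies in $S$ and the other in $T$, so one of $u',v'$ is a head and the other is a tail. The orientation therefore extends across the new arc, and gives a marking of $\bar\tau$. The displacement is unchanged, since $u$ and $v$ lie on the same side of $j$. Each marking of $\bar\tau$ arises twice if a circle was discarded, and once otherwise. These markings thus contribute $2Z(\bar\tau)$ or $Z(\bar\tau)$, which is non-negative by induction.

Now consider a marking with $j=u$. The cup is oriented from $u$ to $v$, so $v\in T$, and both $u'$ and $v'$ are heads. Reversing the cup alone gives a marking with $j=v$ and $u\in T$. This is a bijection between the markings with $j=u$ and those with $j=v$, and it raises the displacement by one. By \eqref{omega}, each such pair contributes $\omega_r(d)+\omega_r(d+1)\ge0$.
\end{proof}

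\begin{thm}\label{half}
If $b$ divides $2a$, then $\phi^{(a,b^k)}(C'_w)\ge0$ for every $w\in S_n$.
\end{thm}

\begin{proof}
By \eqref{reduce}, it is enough to show that $G_a$ is positive. If $b\mid a$, then every chain of level $a$ has $J_a=I_0$ and displacement $0$. In this case $G_a=\omega_{r(a)}(0)\sum_\Gamma M(\Gamma)$, which is positive by Proposition \ref{product}.

Otherwise $b=2s$ and $a=rb+s$, where $r=r(a)$. In a chain of level $a$, the sets $I_0,\dots,I_{s-1}$ have size $k+r+1$ and the others have size $k+r$. We have $J_0=I_0\setminus j$ and $J_s=I_s\cup j$, while $J_i=I_i$ for all other $i$. Put
\[
V_i=I_i\cup I_{i+s}\quad(0\le i<s),\qquad V_s=V_0.
\]
For $0\le i<s$, the minors $\Delta(I_i,J_{i+1})$ and $\Delta(I_{i+s},J_{i+s+1})$ are complementary in $x[V_i,V_{i+1}]$. Expanding each of these $s$ pairs by Proposition \ref{TL}, we obtain
\[
G_a=\sum_{V_0,\dots,V_{s-1}}\ \sum_{\tau_0,\dots,\tau_{s-1}}z(\tau_0,\dots,\tau_{s-1})\prod_{i=0}^{s-1}\Imm_{\tau_i}.
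\]
Here the $V_i$ run over the ordered partitions of $[n]$ into sets of size $2(k+r)+1$, and $\tau_i$ runs over the diagrams from $V_i$ to $V_{i+1}$. The coefficient $z$ is the sum of $\omega_r(d(\Gamma))$ over the chains $\Gamma$ with these sets $V_i$ such that each $\tau_i$ is compatible with $(I_i,J_{i+1})$. The products of immanants are positive by Proposition \ref{product}, so we need only show that $z\ge0$.

Concatenate $\tau_0,\dots,\tau_{s-1}$. This gives a diagram $\tau$ from $V_0$ to itself, together with some number $\ell$ of circles. For $0<i<s$ we have $J_i=I_i$, so a point of $V_i$ is a head in $\tau_{i-1}$ exactly when it is a tail in $\tau_i$. Thus a chain counted by $z$ determines an orientation of $\tau$ and of the circles. The orientation of $\tau$ is the marking with
\[
S=I_0\setminus j,\qquad T=I_s,
\]
and its displacement is $\pos(j,J_s)-\pos(j,I_0)=d(\Gamma)$.

Conversely, a marking of $\tau$ and an orientation of the circles determine $j$ and all the sets $I_i$. These sets have the required sizes, because compatibility forces $|S|=|T|$ and $|I_0|=\dots=|I_{s-1}|$. Hence $z=2^\ell Z(\tau)$, which is non-negative by Lemma \ref{finger}.
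\end{proof}

\begin{remark}
The hypothesis $b\mid 2a$ is used only for $G_a$. The displacement compares the sets $I_0$ and $I_a$, so one wants to pair the $i$th minor with the $(i+a)$th. This is an involution precisely when $2a\equiv0\bmod b$.
\end{remark}

\begin{question}
Is $G_a$ positive for all $a\ge b$? By \eqref{reduce}, this would give Haiman's conjecture at $q=1$ for every shape $(a,b^k)$. By Lemma \ref{vanish}, only permutations which are unions of $b$ increasing subsequences need to be considered.
\end{question}

\end{document}
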